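\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Classification of localized solutions to nonlocal nonisospectral (2+1)-dimensional breaking soliton equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All smooth solutions of a nonisospectral (2+1)-dimensional breaking soliton Ablowitz-Kaup-Newell-Segur equation that decay rapidly in $x$ are determined, on any time interval and any $y$-interval containing the origin. They are proved to be reflectionless, and are put in one-to-one correspondence with double Wronskians whose eigenvalues may depend on $y$ and may collide. The solutions of the real and complex nonlocal reductions are classified, together with their possible soliton numbers. Families containing arbitrary functions and a solution decaying in all directions are presented. No nonzero solution of this class exists on an unbounded time interval.
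\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Nonlocal integrable equations couple the values of a field at points related by a reflection. Their study goes back to the reverse-space nonlinear Schr\"{o}dinger (NLS) equation of Ablowitz and Musslimani \cite{AM13}, and many other nonlocal reductions of the Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy are now known \cite{AM17}. A convenient way to find their solutions is to impose constraints on the double Wronskians of the unreduced system \cite{CZ,CDLZ}.

This technique has also been applied to nonisospectral equations \cite{LWZ,XZ}. Other approaches to nonisospectral AKNS flows include the inverse scattering transformation \cite{NCZ}, the Darboux transformation \cite{Zhou} and the Cauchy matrix approach \cite{TLZ}.

In (2+1) dimensions, Calogero and Degasperis \cite{CD} introduced flows whose scattering data obey first order partial differential equations. Bogoyavlenskii \cite{Bogo} studied breaking solitons, whose eigenvalues solve a Riemann equation. Chvartatskyi, M\"{u}ller-Hoissen and Stoilov \cite{CMS} constructed multi-soliton solutions of the isospectral (2+1)-dimensional NLS equation from matrix Riemann equations. Nonlocal versions of the isospectral equation were treated in \cite{ZZ,WWZ}.

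The present paper concerns the nonisospectral breaking soliton AKNS (NBS-AKNS) equation of Yao, Chen and Zhang \cite{Yao},
\begin{subequations}\label{NBS}
\begin{align}
& u_t=-y(u_{xy}-2u\partial^{-1}_{x}(uv)_y)-\frac{x}{2}(u_{xx}-2u^2v)-u_{x}+u\partial^{-1}_{x}(uv), \label{NBS-a}\\
& v_t=y(v_{xy}-2v\partial^{-1}_{x}(uv)_y)+\frac{x}{2}(v_{xx}-2uv^2)+v_{x}-v\partial^{-1}_{x}(uv), \label{NBS-b}
\end{align}
\end{subequations}
with $\partial_x^{-1}=\frac12(\int_{-\infty}^x-\int_x^{+\infty})\cdot dx$. Xu, Feng and Zhao \cite{XFZ} introduced its real and complex nonlocal reductions, which they call the RNNBS-NLS and CNNBS-NLS equations, and obtained double Wronskian solutions for them. Those solutions contain finitely many constants, and their eigenvalues depend on $t$ only. To our knowledge it has not been determined which other solutions exist, either for \eqref{NBS} or for its reductions.

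We answer this question for solutions that decay in $x$. Let $J$ be an open interval containing $0$, and let $\Omega=J\times(t_-,t_+)$. A complex-valued solution is called \emph{localized} if $u$ and $v$ are smooth maps from $\Omega$ to the Schwartz space $\mathcal S(\R_x)$. No smallness, analyticity or spectral assumption is made, and nothing is required as $|y|\to\infty$. Our results are the following.
\begin{itemize}
\item Every localized solution is reflectionless, however short the time interval (Theorem \ref{T1}).
\item The nonzero localized solutions are exactly the double Wronskians of an explicitly described class (Theorem \ref{T2}). Those of order $N$ depend locally on $4N$ arbitrary functions of one variable.
\item Every nonzero localized solution has a finite lifespan in both time directions (Theorem \ref{T3}). Data analytic in $y$ generate a localized solution if and only if they are reflectionless (Theorem \ref{T4}).
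\item Two algebraic conditions single out all localized solutions of each nonlocal equation. They also determine which soliton numbers occur (Theorems \ref{T5} and \ref{T6}).
\end{itemize}
The main new point is Theorem \ref{T1}. It rests on the observation that the off-diagonal scattering coefficients solve a Cauchy-Riemann equation with zero boundary values. The description of reflectionless potentials by polynomial matrices is classical \cite{NM,FT}. We prove the version needed here, in which eigenvalues may change their multiplicity as $(y,t)$ varies.

The rest of the paper is arranged as follows. Sec. 2 contains the Lax representation and the classification for \eqref{NBS}. The real nonlocal reduction and some examples are treated in Sec. 3, and the complex nonlocal reduction in Sec. 4. Conclusions are given in Sec. 5.

\section{Lax representation and double Wronskian solutions of \eqref{NBS}}\label{sec-2}

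In this section we first derive the evolution of the scattering matrix and show that it must be diagonal. We then describe all localized solutions.

\subsection{Lax representation}

We use the Lax pair of \cite{Yao} with $\lambda$ replaced by $-\lambda$. The motion of $\lambda$ is absorbed into the operator
\begin{align}\label{D}
\D=\partial_t+2y\lambda\partial_y-\lambda^2\partial_\lambda ,
\end{align}
which annihilates the two functions
\begin{align}\label{zs}
z=t-\lambda^{-1},\qquad s=y\lambda^2 .
\end{align}
With $\sigma_3=\Diag(1,-1)$, the pair reads
\begin{subequations}\label{Lax}
\begin{align}
&\Phi_x=M\Phi, && M=\lambda\sigma_3+U, && U=\begin{pmatrix}0&u\\ v&0\end{pmatrix},\label{Lax-x}\\
&\D\Phi=V\Phi, && V=-x\lambda^2\sigma_3-x\lambda U+V_0, && V_0=\begin{pmatrix}A&B\\ C&-A\end{pmatrix},\label{Lax-t}
\end{align}
\end{subequations}
where $A,B,C$ do not depend on $\lambda$. In the compatibility condition
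\begin{align}\label{ZC}
\D M-V_x+[M,V]=0
\end{align}
the terms of degree two and three in $\lambda$ cancel. The linear terms give
\begin{align}\label{BC}
B=-yu_y-\tfrac12(xu)_x,\qquad C=yv_y+\tfrac12(xv)_x ,
\end{align}
and the constant terms give
\begin{align}\label{uvt}
A_x=uC-vB,\qquad u_t=B_x+2uA,\qquad v_t=C_x-2vA .
\end{align}
The choice
\begin{align}\label{A}
A=\big(y\partial_y+\tfrac12\big)\partial_x^{-1}(uv)+\tfrac12xuv
\end{align}
solves the first equation in \eqref{uvt} and turns the other two into \eqref{NBS}.

We next recall the direct scattering theory of \eqref{Lax-x}; see \cite{AKNS,FT}. For $\lambda\in i\R$ let $\Psi_\pm=m_\pm e^{\lambda x\sigma_3}$ be the Jost solutions, defined by
\begin{align}\label{Vol}
m_\pm(x)=I+\int_{\pm\infty}^x e^{\lambda(x-x')\sigma_3}U(x')m_\pm(x')e^{-\lambda(x-x')\sigma_3}dx'.
\end{align}
The scattering matrix $S$ is defined by $\Psi_-=\Psi_+S$. The superscript $(j)$ denotes the $j$-th column. For $u,v\in C^\infty(\Omega;\mathcal S)$, iteration of \eqref{Vol} gives the following standard facts, locally uniformly in $(y,t)$.
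\begin{enumerate}
\item[(J1)] The matrices $m_\pm$ and $S$ are smooth and have determinant one. As $x\to\pm\infty$, $m_\pm-I$ and its derivatives decay faster than any power of $x$.
\item[(J2)] The functions $m_-^{(1)},m_+^{(2)},S_{11}$ extend holomorphically to $\Re\lambda>0$, and $m_+^{(1)},m_-^{(2)},S_{22}$ extend to $\Re\lambda<0$. The extensions are continuous up to $i\R$ and smooth in the other variables. The extended columns never vanish.
\item[(J3)] As $|\lambda|\to\infty$, each column of $m_\pm$ and each entry of $S$ tends, on its domain, to the corresponding column or entry of $I$.
\end{enumerate}
The pair $(u,v)$ is \emph{reflectionless} if $S_{12}=S_{21}=0$ on $i\R$.

\subsection{Absence of reflection}

\begin{Thm}\label{T1}
Every localized solution of \eqref{NBS} is reflectionless at every $(y,t)\in\Omega$.
\end{Thm}

\begin{proof}
On $i\R$ we read $\partial_\lambda$ as the derivative along the axis. By \eqref{A}, $A\to\pm\mu$ as $x\to\pm\infty$, where
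\[
\mu(y,t)=\tfrac12\big(y\partial_y+\tfrac12\big)\int_\R uv\,dx .
\]
By \eqref{ZC}, the matrices $\D\Psi_\pm-V\Psi_\pm$ solve \eqref{Lax-x}. By (J1),
\[
(\D\Psi_\pm-V\Psi_\pm)e^{-\lambda x\sigma_3}=\D m_\pm-x\lambda^2m_\pm\sigma_3-Vm_\pm\longrightarrow\mp\mu\sigma_3\qquad(x\to\pm\infty).
\]
Therefore
\begin{align}\label{DPsi}
\D\Psi_\pm=V\Psi_\pm\mp\mu\Psi_\pm\sigma_3 .
\end{align}
Applying $\D$ to $\Psi_-=\Psi_+S$ gives $\D S=\mu(\sigma_3S+S\sigma_3)$. In particular,
\begin{align}\label{DS}
\D S_{11}=2\mu S_{11},\qquad \D S_{12}=\D S_{21}=0 .
\end{align}

Let $b(\lambda,y,t)$ be $S_{12}$ or $S_{21}$, and fix $s_0\in\R$. Since $J$ is an interval containing $0$, the set
\[
\Pi=\{t+i\rho:\ t_-<t<t_+,\ \rho\in\R,\ s_0\rho^2\in J\}
\]
is an open rectangle containing the real segment $(t_-,t_+)$. On $\Pi$ define
\[
F(t+i\rho)=b(i/\rho,\,s_0\rho^2,\,t)\quad(\rho\ne0),\qquad F(t)=0 .
\]
As $\rho\to0$ we have $|\lambda|\to\infty$ and $y\to0\in J$, so $F$ is continuous by (J3). For $\rho\neq0$ we have $\lambda^2=-\rho^{-2}$ and $y\lambda=is_0\rho$. Hence
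\[
F_t+iF_\rho=b_t+\rho^{-2}b_\lambda+2is_0\rho\, b_y=\D b=0 .
\]
Thus $F$ is holomorphic off the real segment, and by Morera's theorem on all of $\Pi$. Since it vanishes on the segment, $F=0$. Any point with $\lambda=i/\rho$ and $y\in J$ is reached by taking $s_0=y/\rho^2$. The case $\lambda=0$ follows by continuity.
\end{proof}

\noindent{\bf Remark 1}: {\it Regularity at $y=0$ cannot be dropped. For any $F,G\in\mathcal S(\R)$ the functions
\[
u=|y|^{-1/2}F(|y|^{-1/2}x),\qquad v=|y|^{-1/2}G(|y|^{-1/2}x)
\]
give $A=B=C=0$. They are therefore stationary solutions of \eqref{NBS} for $y\neq0$, and they extend smoothly everywhere except to the line $x=y=0$. In general they are not reflectionless.}

\subsection{Double Wronskian solutions}

Eigenvalues need not be smooth functions of $(y,t)$ where they collide, so we work with their characteristic polynomial. Let $R$ be a monic polynomial in $\lambda$ of degree $2N$, $N\ge1$, and let $c$ be a polynomial of degree less than $2N$. Their coefficients are taken in $C^\infty(\Omega)$.

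We write $F\equiv G$ if $(F-G)/R$ is holomorphic in $\lambda$ near the roots of $R$. The modulus is $R$ unless another one is indicated. Note that if $\D R\equiv0$, then $F\equiv0$ implies $\D F\equiv0$.

Let $K$ be the companion matrix of $R$, i.e., the matrix of multiplication by $\lambda$ modulo $R$ in the basis $1,\lambda,\ldots,\lambda^{2N-1}$. With $e_1=(1,0,\ldots,0)^T$, set
\begin{align}\label{phipsi}
\phi=e^{Kx}c(K)e_1,\qquad \psi=e^{-Kx}e_1 .
\end{align}
We use the notation $\wh\phi^{(n)}=(\phi,\partial_x\phi,\ldots,\partial_x^n\phi)$, where $\wh\phi^{(-1)}$ is empty, and define
\begin{align}\label{fgh}
f=|\wh\phi^{(N-1)};\wh\psi^{(N-1)}|,\quad g=2|\wh\phi^{(N)};\wh\psi^{(N-2)}|,\quad h=2|\wh\phi^{(N-2)};\wh\psi^{(N)}| .
\end{align}
We call $(R,c)$ an \emph{admissible pair of order $N$} if the following conditions hold on $\Omega$.
\begin{enumerate}
\item[(A1)] $R=PQ$, where $P=\prod_{j=1}^N(\lambda-k_j)$ and $Q=\prod_{j=1}^N(\lambda-l_j)$ with $\Re k_j>0>\Re l_j$. Moreover, $c$ has no common root with $R$.
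\item[(A2)] $\D R\equiv0$ and $\D c\equiv0$.
\item[(A3)] $f\ne0$ for all $x\in\R$.
\end{enumerate}
The factors $P$ and $Q$ have smooth coefficients, since the power sums of their roots are contour integrals. Condition (A2) is a first order evolution system in $(y,t)$ for the $4N$ coefficients of $R$ and $c$.

\begin{Thm}\label{T2}
The formulas
\begin{align}\label{uv}
u=\frac gf,\qquad v=-\frac hf
\end{align}
define a bijection from the admissible pairs of all orders onto the nonzero localized solutions of \eqref{NBS}. For the solution given by $(R,c)$,
\begin{align}\label{mass}
S=\Diag(P/Q,\,Q/P),\qquad \int_\R uv\,dx=-2\sum_{j=1}^N(k_j-l_j).
\end{align}
\end{Thm}

\begin{proof}
\emph{Step 1: the potentials of a pair.} In this step we assume only (A1) and (A3). Put $\chi=(ce^{\lambda x},e^{-\lambda x})^T$. For polynomials $p$ and $q$, the vector $p(K)\phi+q(K)\psi$ lists the coefficients of the remainder of $(p,q)\chi$ modulo $R$. Also $K^j\phi=\partial_x^j\phi$ and $K^j\psi=(-1)^j\partial_x^j\psi$. Hence $f\neq0$ is equivalent to
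\begin{align}\label{nd}
(p,q)\chi\equiv0,\quad \deg p,\deg q<N\quad\Longrightarrow\quad p=q=0 .
\end{align}
There is thus a unique $2\times2$ matrix polynomial
\begin{align}\label{W}
W=\lambda^NI+\lambda^{N-1}W_1+\cdots+W_N\qquad\mbox{with}\qquad W\chi\equiv0 .
\end{align}
We put $W_2=0$ if $N=1$. Cramer's rule gives $(W_1)_{12}=-g/(2f)$ and $(W_1)_{21}=-h/(2f)$. So \eqref{uv} is the same as $U=[W_1,\sigma_3]$.

Every matrix polynomial $X$ with $X\chi\equiv0$ has the form $X'W$ with $X'$ polynomial. Indeed, the remainder of $X$ on right division by $W$ vanishes by \eqref{nd}. Since $\chi_x=\lambda\sigma_3\chi$, this applies to $X=W_x+\lambda W\sigma_3$. Comparing the two leading coefficients, we find
\begin{align}\label{Wx}
W_x+\lambda W\sigma_3=MW .
\end{align}
Thus $\Psi=We^{\lambda x\sigma_3}$ solves \eqref{Lax-x}. The diagonal part of the coefficient of $\lambda^{N-1}$ in \eqref{Wx} shows that $w=(W_1)_{11}-(W_1)_{22}$ satisfies $w_x=uv$.

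To find the behavior as $x\to+\infty$, write $W=\Diag(P,Q)+Z$ with $\deg Z<N$. Since $P$ and $Q$ are coprime, $W\chi\equiv0$ is equivalent to
\begin{align}\label{asy}
Z^{(1)}\equiv-c^{-1}e^{-2\lambda x}W^{(2)}\pmod P,\qquad Z^{(2)}\equiv-ce^{2\lambda x}W^{(1)}\pmod Q .
\end{align}
Multiplication by $e^{-2\lambda x}$ modulo $P$ and by $e^{2\lambda x}$ modulo $Q$ are exponentially decaying matrices. So \eqref{asy} is a linear system for $Z$ whose matrix is exponentially close to the identity and whose right-hand side is exponentially small. As $x\to-\infty$ the same holds with $P$ and $Q$ interchanged. We obtain
\begin{align}\label{lim}
W\to\Diag(P,Q)\quad(x\to+\infty),\qquad W\to\Diag(Q,P)\quad(x\to-\infty).
\end{align}
The convergence is exponential, with all derivatives, locally uniformly on $\Omega$. This has three consequences.
\begin{itemize}
\item We have $u,v\in C^\infty(\Omega;\mathcal S)$.
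\item We have $w(\pm\infty)=\mp\sum_j(k_j-l_j)$, so that $w=\partial_x^{-1}(uv)$.
\item On $i\R$ we have $W=m_+\Diag(P,Q)=m_-\Diag(Q,P)$.
\end{itemize}
The last two statements give \eqref{mass}. In particular $(u,v)\neq(0,0)$.

The argument with \eqref{asy} also shows, under (A1) alone, that \eqref{nd} holds for large $|x|$, locally uniformly in the coefficients of $R$ and $c$. Hence (A1) and (A3) together define an open set of coefficients. We shall use this later.

\smallskip
\emph{Step 2: admissible pairs give solutions.} Now assume (A2) as well. Then $\D\chi\equiv-x\lambda^2\sigma_3\chi$ and $\D(W\chi)\equiv0$. By the division property in Step 1,
\[
\D W-x\lambda^2W\sigma_3=\wt VW
\]
for a matrix polynomial $\wt V$. Comparison of the three leading coefficients gives
\[
\wt V=-x\lambda^2\sigma_3-\lambda(xU+NI)+2yW_{1,y}+W_1+xUW_1-x[W_2,\sigma_3].
\]
The traceless part $V$ of $\wt V$ has the form \eqref{Lax-t}, with
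\[
A=\big(y\partial_y+\tfrac12\big)w+\tfrac12xuv .
\]
By Step 1 this is \eqref{A}. We have $\Psi_x=M\Psi$ and $\D\Psi=\wt V\Psi$, and $\Psi$ is invertible for large $\lambda$. So \eqref{ZC} holds with $\wt V$ in place of $V$, and its traceless part is \eqref{ZC} itself. Equations \eqref{BC} and \eqref{uvt} now give \eqref{NBS}.

\smallskip
\emph{Step 3: the pair of a reflectionless potential.} Let $u,v\in C^\infty(\Omega;\mathcal S)$ be reflectionless and not both identically zero. No evolution equation is used in this step.

On $i\R$ we have $S_{11}S_{22}=1$. The function equal to $S_{11}$ for $\Re\lambda\ge0$ and to $1/S_{22}$ for $\Re\lambda\le0$ is therefore meromorphic in the plane. It tends to $1$ at infinity and has no zeros or poles on $i\R$. Hence it equals $P/Q$, where $P$ and $Q$ are monic of the same degree $N$, with roots in $\Re\lambda>0$ and $\Re\lambda<0$ respectively. The number $N$ is a winding number of $S_{11}$ along $i\R$, so it is constant on $\Omega$. The coefficients of $P$ and $Q$ are smooth, because the power sums of the zeros of $S_{11}$ and $S_{22}$ are given locally by contour integrals.

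Since $m_-=m_+S$, we may define on $i\R$
\begin{align}\label{Wm}
W=m_+\Diag(P,Q)=m_-\Diag(Q,P).
\end{align}
By (J2), each column of $W$ extends to both half-planes. By (J3) and Liouville's theorem, $W$ is a monic matrix polynomial of degree $N$. Its coefficients are smooth, by interpolation at points of $i\R$. It satisfies \eqref{Wx}, so $U=[W_1,\sigma_3]$, and $\det W=PQ=R$. If $N=0$, then $W=I$ and $U=0$. Hence $N\geq1$.

At a root of $P$ the columns of $W$ are $Qm_-^{(1)}$ and $Qm_+^{(2)}$. At a root of $Q$ they are $Pm_+^{(1)}$ and $Pm_-^{(2)}$. So neither column vanishes at any root of $R$. We claim that there is exactly one polynomial $c$ of degree less than $2N$ such that
\begin{align}\label{cdef}
cW^{(1)}+W^{(2)}\equiv0\qquad\mbox{at }x=0 .
\end{align}
Near a given root of $R$, one entry $W_{j1}$ is nonzero. The $j$-th row of \eqref{cdef} forces $c$ to agree with $-W_{j2}/W_{j1}$ up to the multiplicity of that root. The other row then holds because $\det W=R$. Hermite interpolation proves the claim.

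The polynomial $c$ does not vanish at the roots of $R$, since $W^{(2)}$ does not. Its coefficients solve an injective linear system with smooth coefficients. They are therefore smooth, by Cramer's rule for a nonzero maximal minor. Thus (A1) holds.

The remainder of $W\chi=\Psi\,(c,1)^T$ modulo $R$ solves a homogeneous linear differential equation in $x$ and vanishes at $x=0$. Hence $W\chi\equiv0$ for all $x$, that is, $W^{(2)}\equiv-ce^{2\lambda x}W^{(1)}$. To prove \eqref{nd}, suppose that $(p,q)\chi\equiv0$ with $\deg p,\deg q<N$. Then
\[
(p,q)\adj W\equiv(pce^{2\lambda x}+q)\,(-W_{21},W_{11})\equiv0 .
\]
The left-hand side has degree less than $2N$, so it is zero. Since $\det\adj W=R\neq0$, we get $p=q=0$. Thus (A3) holds, $W$ is the matrix \eqref{W}, and $u,v$ are given by \eqref{uv}.

By Step 1, any pair satisfying (A1) and (A3) that produces $(u,v)$ obeys \eqref{mass}, \eqref{Wm} and \eqref{cdef}. These determine $P,Q,W$ and $c$. Hence the correspondence is injective, at each point $(y,t)$ separately.

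\smallskip
\emph{Step 4: evolution of the pair.} Let $(u,v)$ be a nonzero localized solution. By Theorem \ref{T1}, Step 3 applies. The first equation in \eqref{DS} gives the polynomial identity
\[
Q\,\D P-P\,\D Q=2\mu PQ .
\]
As $P$ and $Q$ are coprime, there is a polynomial $r$ with
\begin{align}\label{DPQ}
\D P=(r+\mu)P,\qquad \D Q=(r-\mu)Q .
\end{align}
So $\D R=2rR\equiv0$. From $\Psi=\Psi_+\Diag(P,Q)$, \eqref{DPsi} and \eqref{DPQ} we obtain $\D\Psi=(V+rI)\Psi$. This holds on $i\R$, and therefore for all $\lambda$. Applying $\D$ to $\Psi\,(c,1)^T\equiv0$ now gives $(\D c)W^{(1)}\equiv0$. Since $W^{(1)}$ does not vanish at the roots of $R$, we conclude that $\D c\equiv0$. So (A2) holds, and the proof is complete.
\end{proof}

\subsection{Lifespan and initial data}

\begin{Thm}\label{T3}
Let $(u,v)$ be a nonzero localized solution of \eqref{NBS}, of order $N$.
\begin{enumerate}
\item[(i)] There are complex constants $a_j,b_j$ such that the roots of $P$ and $Q$ at $y=0$ are $(t-a_j)^{-1}$ and $(t-b_j)^{-1}$ respectively, and
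\begin{align}\label{life}
\max_j\Re a_j\le t_-<t_+\le\min_j\Re b_j .
\end{align}
In particular, the time interval is bounded.
\item[(ii)] At every point of $\Omega$ we have $\|u\|_{L^1(\R_x)}\|v\|_{L^1(\R_x)}\ge\ln2$. In particular, if $J=\R$, then $u$ and $v$ are never both integrable over the $(x,y)$-plane.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) Comparing leading terms in \eqref{DPQ} gives $\D P=(-N\lambda+r_0)P$, with $r_0$ independent of $\lambda$. The function
\[
\wt P(z,t)=(t-z)^NP\big((t-z)^{-1},0,t\big)
\]
is a polynomial of degree $N$ in $z$, with roots $t-1/k_j$. It satisfies $\wt P_t=r_0(0,t)\wt P$, so its roots are constants $a_j$. The inequality $\Re k_j>0$ is equivalent to $t>\Re a_j$. The same argument applies to $Q$.

(ii) For $\Re\lambda\geq0$, the $n$-th nonzero term in the series for $S_{11}-1$ obtained from \eqref{Vol} is an ordered integral of $n$ factors $u$ and $n$ factors $v$. Its exponential weights have modulus at most one. So the term is bounded by $(\|u\|_1\|v\|_1)^n/(n!)^2$, and $|S_{11}-1|\le e^{\|u\|_1\|v\|_1}-1$. Taking $\lambda=k_1$, where $S_{11}=0$, gives the result.
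\end{proof}

For analytic data the system (A2) can be solved explicitly.

\begin{Thm}\label{T4}
Let $J$ be bounded, and let $u_0,v_0$ be holomorphic maps from a complex neighborhood of $\overline J$ to $\mathcal S(\R_x)$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] For some $\tau>0$ there is a localized solution on $J\times(-\tau,\tau)$ that equals $(u_0,v_0)$ at $t=0$.
\item[(ii)] The pair $(u_0,v_0)$ is reflectionless for every $y\in J$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Theorem \ref{T1}, (i) implies (ii). Assume (ii), and assume that the data are not zero. The matrix $S$ is holomorphic in $y$, so it is diagonal for all $y$ in a connected complex neighborhood of $\overline J$. Step 3 above, with this complex parameter, gives $R_0(\lambda,y)$ and $c_0(\lambda,y)$. They are holomorphic in $y$ and satisfy (A1) and (A3). Put
\begin{align}\label{hat}
\wh R=R_0\Big(\frac{\lambda}{1-\lambda t},\,y(1-\lambda t)^2\Big),\qquad
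\wh c=c_0\Big(\frac{\lambda}{1-\lambda t},\,y(1-\lambda t)^2\Big).
\end{align}
The two arguments are $-1/z$ and $sz^2$ in the notation \eqref{zs}. Hence $\D\wh R=\D\wh c=0$.

Fix a disc centered at $\lambda=0$ whose interior contains the roots of $R_0$ for all $y\in\overline J$. For small $|t|$ the functions \eqref{hat} are holomorphic on this disc. By Rouch\'{e}'s theorem, $\wh R$ has exactly $2N$ zeros there. Write $\wh R=ER$, with $R$ monic of degree $2N$ and $E$ zero-free on the disc. Let $c$ be the remainder of $\wh c$ modulo $R$. All these functions are smooth in $(y,t)$ by Cauchy's formula.

Then $\D R=-R\,\D E/E\equiv0$, and consequently $\D c\equiv\D\wh c=0$. At $t=0$ the pair $(R,c)$ equals $(R_0,c_0)$. By openness and the compactness of $\overline J$, conditions (A1) and (A3) persist for small $|t|$. Theorem \ref{T2} now gives (i).
\end{proof}

\noindent{\bf Remark 2}: {\it In this construction the $4N$ coefficients of $R_0$ and $c_0$ may be any analytic functions of $y$ on $\overline J$, subject only to the open conditions (A1) and (A3). Their roots may collide.}

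\section{Real nonlocal reduction of the system \eqref{NBS}}\label{sec-3}

In this section we characterize the admissible pairs that solve the real nonlocal equations of \cite{XFZ}, and then give examples.

\subsection{Reduction procedure}

Let $\sigma,\delta=\pm1$. We assume that $\Omega$ is invariant under $(y,t)\mapsto(-y,-\sigma t)$, and write
\begin{align}\label{sharp}
F^\sharp(\lambda,x,y,t)=F(-\sigma\lambda,\sigma x,-y,-\sigma t).
\end{align}
Under the reduction $v=\delta u^\sharp$, equation \eqref{NBS-b} is the reflected form of \eqref{NBS-a}. So the system becomes the single RNNBS-NLS equation
\begin{align}\label{RN}
u_t=-y\big(u_{xy}-2\delta u\partial_x^{-1}(uu^\sharp)_y\big)-\frac x2\big(u_{xx}-2\delta u^2u^\sharp\big)-u_x+\delta u\partial_x^{-1}(uu^\sharp).
\end{align}
As in \cite{XFZ}, the word ``real'' refers to the absence of complex conjugation, and $u$ may take complex values.

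\begin{Thm}\label{T5}
The nonzero localized solutions of \eqref{RN} are exactly the functions $u=g/f$ given by the admissible pairs that satisfy the determining equations
\begin{align}\label{det}
R^\sharp=R,\qquad c\,c^\sharp\equiv\sigma\delta .
\end{align}
Different pairs give different solutions. The solution is real-valued if and only if $R$ and $c$ have real coefficients.
\end{Thm}

\begin{proof}
Let $(R,c)$ be admissible, with solution $(u,v)$. Define $\wt R=R^\sharp$, and let $\wt c$ be the remainder of $\sigma\delta/c^\sharp$ modulo $\wt R$. This pair satisfies (A1). It satisfies (A2) because $\D(F^\sharp)=-\sigma(\D F)^\sharp$. Put
\[
T=\begin{pmatrix}0&1\\ \sigma\delta&0\end{pmatrix},\qquad \wt\chi=(\wt ce^{\lambda x},e^{-\lambda x})^T .
\]
Since $\chi^\sharp=(c^\sharp e^{-\lambda x},e^{\lambda x})^T$, we have
\[
T\chi^\sharp\equiv\sigma\delta\,c^\sharp\wt\chi\pmod{\wt R}.
\]
So a row $(p,q)$ annihilates $\chi$ modulo $R$ exactly when $(p^\sharp,q^\sharp)T^{-1}$ annihilates $\wt\chi$ modulo $\wt R$. By \eqref{nd}, the new pair satisfies (A3). Its matrix \eqref{W} is $\wt W=(-\sigma)^NTW^\sharp T^{-1}$. Using $T\sigma_3T^{-1}=-\sigma_3$, we find
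\[
\wt U=[\wt W_1,\sigma_3]=\sigma TU^\sharp T^{-1}=\delta\begin{pmatrix}0&v^\sharp\\ u^\sharp&0\end{pmatrix}.
\]
Thus $v=\delta u^\sharp$ holds if and only if $\wt U=U$. By Theorem \ref{T2} this happens if and only if $(\wt R,\wt c)=(R,c)$, which is \eqref{det}.

Finally, conjugating the coefficients of $R$ and $c$ gives an admissible pair with solution $(u^*,v^*)$. The last statement therefore also follows from injectivity.
\end{proof}

\subsection{Some examples of solutions}\label{sec-ex}

Suppose that $R$ has simple roots $\kappa_1,\ldots,\kappa_{2N}$, and put $c_j=c(\kappa_j)$. The Vandermonde matrix of the roots diagonalizes $K$. Up to a common nonzero factor in $f,g,h$, we may then take
\[
\phi_j=c_je^{\kappa_jx},\qquad \psi_j=e^{-\kappa_jx}.
\]
Condition (A2) becomes
\begin{align}\label{Riem}
\kappa_{j,t}+2y\kappa_j\kappa_{j,y}+\kappa_j^2=0,\qquad c_{j,t}+2y\kappa_jc_{j,y}=0 .
\end{align}
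In view of \eqref{zs}, these equations are solved by
\begin{align}\label{impl}
t-\kappa_j^{-1}=a_j(y\kappa_j^2),\qquad c_j=C_j(y\kappa_j^2),
\end{align}
wherever the implicit function theorem applies. The functions $a_j$ and $C_j$ are arbitrary holomorphic functions, or merely smooth ones when $\kappa_j$ is real. The soliton solutions of \cite{XFZ} correspond to constant $a_j$ and to $C_j(s)$ proportional to $e^{2s}$.

\smallskip
\noindent\textbf{Soliton solutions with arbitrary functions:} Take real constants
\[
a_N<\cdots<a_1<a_{2N}<\cdots<a_{N+1}
\]
and arbitrary real functions $\theta_j\in C^\infty(\R)$. On $\Omega=\R\times(a_1,a_{2N})$ put
\begin{align}\label{fam}
\kappa_j=(t-a_j)^{-1},\qquad c_j=(-1)^j\exp\theta_j(y\kappa_j^2).
\end{align}
Then $\kappa_1>\cdots>\kappa_N>0>\kappa_{N+1}>\cdots>\kappa_{2N}$, and (A1) and (A2) hold. The Laplace expansion of $f$ along its first $N$ columns is
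\[
f=\pm\sum_{|L|=N}\Delta_L\Delta_{L^c}\prod_{j\in L}(-1)^jc_je^{\kappa_jx}\prod_{j\notin L}e^{-\kappa_jx},\qquad
\Delta_L=\prod_{i<j,\ i,j\in L}(\kappa_i-\kappa_j).
\]
All terms of the sum are positive, so (A3) holds. These solutions are real-valued and regular on the whole plane, and they attain both bounds in \eqref{life}. They satisfy \eqref{det} with $\delta=-1$ under the conditions
\begin{subequations}\label{famred}
\begin{align}
&\sigma=1: && a_{2N+1-j}=-a_j,\quad \theta_{2N+1-j}(s)=-\theta_j(-s),\\
&\sigma=-1: && \theta_j(-s)=-\theta_j(s).
\end{align}
\end{subequations}
Replacing $u$ by $iu$ gives solutions of \eqref{RN} with $\delta=1$. For $N=1$ we obtain
\begin{align}\label{one}
u=(\kappa_2-\kappa_1)\,e^{(\kappa_1+\kappa_2)x+(\theta_1+\theta_2)/2}\sech\big((\kappa_1-\kappa_2)x+(\theta_1-\theta_2)/2\big),
\end{align}
where $\theta_j$ is evaluated at $y\kappa_j^2$.

\smallskip
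\noindent{\bf Remark 3}: {\it The factor $e^{(\kappa_1+\kappa_2)x}$ in \eqref{one} destroys the decay in $x$ once $\kappa_1$ and $\kappa_2$ have the same sign, in agreement with Theorem \ref{T3}. This factor and the $y$-dependent phase are produced by the determinants of \cite{XFZ}, but they are missing from the printed formula (3.14a) of that paper.}

\smallskip
\noindent\textbf{A solution decaying in all directions:} Let $N=1$, and take $a_1(s)=-1-s^2$, $a_2(s)=1+s^2$, $C_1=1$ and $C_2=-1$ in \eqref{impl}. Then $\kappa_1=k_+$ and $\kappa_2=-k_-$, where $k_\pm(y,t)$ is the unique positive root of
\[
y^2k_\pm^5+(1\pm t)k_\pm=1,\qquad y\in\R,\quad |t|<1 .
\]
These roots are simple, hence smooth. We get
\begin{align}\label{lump}
u=(k_++k_-)\,e^{(k_+-k_-)x}\sech\big((k_++k_-)x\big).
\end{align}
Since $k_\pm$ are even in $y$ and $k_-(y,t)=k_+(y,-t)$, this function solves \eqref{RN} with $\delta=-1$ for both values of $\sigma$. The bounds
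\[
0<u\le2(k_++k_-)e^{-2\min(k_+,k_-)|x|},\qquad k_\pm\le|y|^{-2/5}
\]
show that $u\to0$ as $x^2+y^2\to\infty$. At the origin $u(0,0,t)=2/(1-t^2)$, which blows up at both ends of the lifespan.

\section{Complex nonlocal reduction of the system \eqref{NBS}}\label{sec-4}

In this section we replace \eqref{sharp} by
\begin{align}\label{csharp}
F^\sharp(\lambda,x,y,t)=F(-\sigma\lambda^*,\sigma x,-y,-\sigma t)^* .
\end{align}
The reduction is now $v(x,y,t)=\delta u^*(\sigma x,-y,-\sigma t)$, and \eqref{RN} with this meaning of $\sharp$ is the CNNBS-NLS equation. Here the choice of $(\sigma,\delta)$ restricts the number of solitons.

\begin{Thm}\label{T6}
The nonzero localized solutions of the CNNBS-NLS equation are in one-to-one correspondence, through $u=g/f$, with the admissible pairs that satisfy \eqref{det} for the involution \eqref{csharp}. The orders that occur are exactly those listed in Table 1. Each of them is realized by real-valued solutions that are defined for all $(x,y)\in\R^2$ and depend on $y$.
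\end{Thm}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
$(\sigma,\delta)$ & type & orders of nonzero localized solutions\\ \hline
$(1,-1)$ & reverse-$(y,t)$ & all $N\ge1$\\ \hline
$(1,1)$ & reverse-$(y,t)$ & none\\ \hline
$(-1,-1)$ & reverse-$(x,y)$ & all $N\geq1$\\ \hline
$(-1,1)$ & reverse-$(x,y)$ & all even $N\ge2$\\ \hline
\end{tabular}

\smallskip
{\footnotesize Table 1. \emph{Soliton numbers for the CNNBS-NLS equation.}}
\end{center}

\begin{proof}
The operator $\D$ and the matrix $T$ have real coefficients. So the identities used to derive \eqref{det} remain valid for \eqref{csharp}, and the first statement follows as in Theorem \ref{T5}.

For $\delta=-1$, the real-valued solutions \eqref{fam}, \eqref{famred} give every order. They depend on $y$ when the $\theta_j$ are not constant.

For $(\sigma,\delta)=(1,1)$ we have $v=u^*$ at $y=t=0$, so $\int uv\,dx\ge0$ there. By \eqref{mass}, this integral has negative real part whenever $N\geq1$. Hence the only localized solution is zero.

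Let $(\sigma,\delta)=(-1,1)$. At $y=0$, the condition $R^\sharp=R$ says that $R$ has real coefficients, and then so does $P$. At a real root $k$ of $P$ the second condition in \eqref{det} would read $|c(k)|^2=-1$. So $P$ has no real root, and $N$ is even.

It remains to construct solutions for even $N$. Choose $N/2$ distinct points in the open first quadrant. Let $\nu_1,\ldots,\nu_{2N}$ be these points together with their images under negation and conjugation. For real $\varepsilon$ put
\[
\kappa_j=\frac{\nu_j}{1+\nu_jt},\qquad c_j=i\sgn(\Im\nu_j^2)\exp\big(\varepsilon\,\theta(y\kappa_j^2)\big),\qquad \theta(s)=\frac{s}{1-s^2}.
\]
For small $|t|$ the numbers $\kappa_j^2$ stay away from the real axis. So $\theta(y\kappa_j^2)$ is smooth and bounded, uniformly in $y\in\R$. Conditions (A1) and (A2) hold, and $R$ and $c$ have real coefficients. Since $\theta$ is odd, $cc^\sharp\equiv-1$, so \eqref{det} holds.

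We check (A3) first at $\varepsilon=t=0$. Write $F^\dagger(\lambda)=F(-\lambda^*)^*$. Then $R^\dagger=R$ and $cc^\dagger\equiv-1$. Suppose that $q\equiv-pce^{2\lambda x}$ with $\deg p,\deg q<N$. Then $q^\dagger\equiv-p^\dagger c^\dagger e^{-2\lambda x}$, and multiplication gives $pp^\dagger+qq^\dagger\equiv0$. This polynomial has degree less than $2N$, so it is zero. On $i\R$ it equals $|p|^2+|q|^2$, whence $p=q=0$. Thus \eqref{nd} holds for all $x$.

For small $|\varepsilon|$ and $|t|$, the coefficients of $R$ and $c$ are close to their values at $\varepsilon=t=0$, uniformly in $y\in\R$. By openness, (A3) holds for all $y$. For $\varepsilon\ne0$ the pair depends on $y$, and by injectivity so does the solution.
\end{proof}

\noindent{\bf Remark 4}: {\it For real-valued $u$ the two nonlocal equations coincide. Table 1 therefore also gives the orders of the real-valued solutions of the RNNBS-NLS equation. The substitution $u\to iu$ exchanges $\delta=1$ and $\delta=-1$ in the RNNBS-NLS equation. Contrary to a statement in \cite{XFZ}, it does not do so in the CNNBS-NLS equation, where it leaves $uu^\sharp$ unchanged.}

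\smallskip
\noindent{\bf Remark 5}: {\it Theorem \ref{T4} holds for both nonlocal equations, with $v_0=\delta u_0^\sharp$. Indeed, the algebraic part of the proof of Theorem \ref{T5} shows that $(R_0,c_0)$ satisfies \eqref{det}, and these identities extend analytically to complex $y$. The substitution in \eqref{hat} commutes with $\sharp$. Hence $\wh R^\sharp=\wh R$ and $\wh R$ divides $\wh c\,\wh c^{\,\sharp}-\sigma\delta$, so that $(R,c)$ satisfies \eqref{det} as well.}

\section{Conclusions}\label{sec-5}

We have classified the localized solutions of the NBS-AKNS equation \eqref{NBS} and of its real and complex nonlocal reductions. These equations carry no radiation: each nonzero localized solution is a double Wronskian of finite order, given by a unique admissible pair. The classification enlarges the finite-parameter families of localized solutions in \cite{XFZ} to families with arbitrary functions, and shows that there are no further ones. It also shows that each such solution has a bounded time interval of existence, and that no nonzero solution is of Schwartz class in both $x$ and $y$.

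The results concern the equations as written, with real $t$. If $t$ is replaced by $it$, the Cauchy-Riemann equation in the proof of Theorem \ref{T1} becomes a real transport equation, and the argument no longer applies. Solutions that do not decay in $x$, which include some of those in \cite{XFZ}, lie outside the classification. We have not treated uniqueness for the initial value problem. It also remains open which reflectionless data that are smooth but not analytic in $y$ generate a solution. By Theorem \ref{T2}, both questions reduce to questions about the first order system (A2).

\end{document}
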